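# LINEARISABLE MAPPINGS AND A FINITE LOW-GROWTH TEST

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that, for second-order birational mappings, autonomous or not, the low-growth criterion is a finite test. Let $\delta_n$ be the suitably normalised degree of the $n$th iterate. We prove that every linearisable mapping satisfies $\delta_n\le 18\,n\,\delta_1$ for all $n$. It follows that the four degrees $\delta_{240},\delta_{252},\delta_{480},\delta_{504}$ decide whether a mapping is linearisable, whatever its degree and its coefficients. When the growth is linear, the linearising transformation can be chosen of degree less than $15\sqrt{\delta_1}$, and the square root is optimal. No test of this kind separates zero growth from linear growth, and none exists for mappings of order four.

&nbsp;

Counting the degrees of the iterates has become a standard way of judging whether a mapping is integrable [1]. For mappings of second order one meets three kinds of behaviour:

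a) Exponential growth, which signals nonintegrability.

b) Quadratic growth, typical of the QRT mappings and of the discrete Painlevé equations.

c) Zero or linear growth. Ramani, Grammaticos, Lafortune and Ohta [2] found it in a series of mappings which reduce to linear equations, and proposed it as a detector of linearisability.

For autonomous mappings this picture is a theorem of Diller and Favre [3]: the degrees are bounded or grow linearly, quadratically or exponentially, and linear growth forces an invariant pencil of rational curves. Blanc and Déserti [4] described the leading coefficients. In the nonautonomous case, spaces of initial conditions were constructed for several linearisable mappings in [5], and Mase [6] classified the mappings which have a space of initial conditions in the strict sense.

These results concern the limit $n\to\infty$, whereas in practice one computes finitely many degrees and extrapolates. Something is known about what finitely many degrees can prove. Furter [7] showed that a polynomial automorphism of the plane has bounded degrees exactly when its square has no larger degree than the automorphism itself. Xie [8] showed that a large enough ratio of the first two degrees forces positive entropy, and Blanc and Cantat [9] showed that a positive entropy is at least the logarithm of Lehmer's number. On the other hand, Cantat, Déserti and Xie [10] proved that the first degrees of a mapping of zero growth can have arbitrary additive oscillations. They also proved that, for linear or quadratic growth, the degree of the invariant pencil is bounded by a function of the degree of the mapping. To our knowledge, no fixed number of iterations was known to separate b) from c), even for autonomous mappings, and no explicit bound was known for the pencil in the case of linear growth. The purpose of this paper is to supply both.

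We consider recursions $(x_{n+1},y_{n+1})=\varphi_n(x_n,y_n)$. Here $\varphi$ is a birational map of the plane over an algebraically closed field $\Bbbk$ of characteristic zero, $\sigma$ is an automorphism of $\Bbbk$, and $\varphi_n$ is obtained by applying $\sigma^n$ to the coefficients of $\varphi$. Autonomous mappings correspond to $\sigma=\mathrm{id}$. For coefficients meromorphic in $n$, we take for $\Bbbk$ the algebraic closure of the field of meromorphic functions and for $\sigma$ an extension of the shift. The degrees are then those of a generic starting time. (These are the twisted rational maps of [11].)

Two conventions for the degree are in use, and we label them by $h\in\{0,1\}$. For $h=0$, $\delta_n$ is the degree of $x_n$ in $y_0$, with $x_0$ generic. For a three-point mapping, where $y_n=x_{n+1}$, this is the degree computed in [2]. For $h=1$, we put $\delta_n=d_n-1$, where $d_n$ is the degree of the $n$th iterate on $\mathbb P^2$.

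A mapping is called *linearisable* if it is of one of the two kinds met in [2]. The first is a projective system: there are rational functions $u_0,\dots,u_r$ of $(x,y)$ whose ratios determine $x,y$ rationally and which evolve linearly up to a common factor. The second is a mapping which, after a birational change of variables over $\Bbbk$, consists of two homographies in cascade,
$$\xi_{n+1}=\frac{a_n\xi_n+b_n}{c_n\xi_n+e_n},\qquad \eta_{n+1}=\frac{P_n(\xi_n)\eta_n+Q_n(\xi_n)}{R_n(\xi_n)\eta_n+S_n(\xi_n)},\tag{1}$$
with $P,Q,R,S$ polynomials. Let $e^{\ell_0}=1.17628\dots$ be Lehmer's number. Our results are the following.

**(I)** *Every mapping satisfies, for all $n\ge1$, one of the three mutually exclusive estimates*
$$\delta_n\le 18\,n\,\delta_1,\tag{L}$$
$$\frac{(h+2)^2}{60}\,n^2\le\delta_n\le n^2\delta_1,\tag{Q}$$
$$\delta_n\ge \frac{\sinh^2(n\ell_0/2)}{\cosh^2(\ell_0/2)},\tag{E}$$
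*and which one holds does not depend on $h$. Case* (L) *occurs if and only if*
$$\delta_{480}\le 3.995\,\delta_{240}\quad\text{and}\quad\delta_{504}\le 3.995\,\delta_{252}.\tag{2}$$
*Case* (E) *occurs if and only if $\delta_{22}>4\delta_{11}$.*

**(II)** *A mapping is linearisable if and only if* (2) *holds. If* (2) *holds and $d_n$ is unbounded, the mapping preserves a pencil of rational curves of degree $a<\sqrt{50(d_1-1)}$, and a change of variables of degree less than $2a$ brings it to the form* (1).

The part of (I) which concerns (E) follows easily from the known gap in the entropy. The main novelty is the uniform estimate (L), on which the test (2) and the bounds of (II) rest.

We start by translating the problem into one about a lattice of finite rank. Consider the Picard–Manin group of the plane. It is freely generated by the class $e_0$ of a line and by the exceptional classes $e_p$ of all points $p$, infinitely near ones included. This basis is orthogonal, with $e_0^2=1$ and $e_p^2=-1$. For $x=de_0-\sum m_pe_p$ we call $d$ the degree and $m_p=x\cdot e_p$ the multiplicities, and we put
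$$\omega(x)=3d-\sum m_p,\qquad q(x)=-x^2.$$

Birational maps act on this group by isometries which preserve $\omega$ and nefness. A linear map permutes the $e_p$. The standard quadratic involution acts, up to a permutation, as the reflection $x\mapsto x+(x\cdot\alpha)\alpha$ in a vector $\alpha=e_0-e_p-e_{p'}-e_{p''}$. By the Noether–Castelnuovo theorem, every birational map acts as a product of such reflections and permutations (see [9]). The map $\hat\sigma$ which applies $\sigma$ to the coordinates also permutes the $e_p$, and
$$\varphi_{n-1}\circ\dots\circ\varphi_0=\hat\sigma^{\,n}\circ(\hat\sigma^{-1}\circ\varphi)^n .$$
Let $f$ be the isometry induced by $\hat\sigma^{-1}\circ\varphi$. Let $H=e_0$ if $h=1$, and let $H=e_0-e_p$ be the class of the lines $x=\text{const}$ if $h=0$. Since $\hat\sigma$ fixes $H$, in both conventions
$$H^2=h,\qquad \omega(H)=h+2,\qquad \delta_n=H\cdot f^nH-h=\tfrac12\,q(f^nH-H).\tag{3}$$

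Moving the permutations to the right, we write $f=g\pi$. Here $\pi$ is a permutation, and $g$ is a product of reflections involving only a finite set $S$ of points. We enlarge $S$ so that it has at least ten elements and contains the centre of the pencil $x=\text{const}$. Given $N$, choose a permutation $\pi'$ of finite support which agrees with $\pi$ on
$$S_N=S\cup\pi S\cup\dots\cup\pi^NS,$$
and put $w=g\pi'$. By induction $f^jH$ is supported in $S\cup\dots\cup\pi^jS$, so $w^jH=f^jH$ for $j\le N$. We restrict $w$ to the span $\Lambda$ of $e_0$ and of the $e_p$ with $p$ in a cycle of $\pi'$ that meets $S$, and we call it a *closure* of $f$ of order $N$. It has the same $\delta_1,\dots,\delta_N$ as $f$. (Approximation by lattices of finite rank is also used in [9].)

Number the basis of $\Lambda$ as $e_0,\dots,e_M$, with $M\ge10$, and put $K=-3e_0+\sum e_i$, so that $\omega(x)=-K\cdot x$. The closure belongs to the Coxeter group $W$ generated by the reflections in the simple roots
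$$\alpha_0=e_0-e_1-e_2-e_3,\qquad \alpha_i=e_i-e_{i+1}\quad(1\le i<M).$$
The *chamber* is the set of real vectors with $m_1\ge\dots\ge m_M$ and $d\ge m_1+m_2+m_3$. We shall use three known facts.

i) If $x$ lies in the chamber, then $gx-x$ is a nonnegative combination of simple roots for all $g\in W$. The stabiliser of $x$ is generated by the simple reflections which fix $x$ ([12], Proposition 3.12).

ii) The order of an element of the Weyl group of $E_8$ is at most $30$ and divides $240$ or $252$ [13]. The orders are $1,\dots,10,12,14,15,18,20,24,30$.

iii) The spectral radius of an element of $W$ is either $1$ or at least $e^{\ell_0}$ [14].

We call the elements of $We_M$ *exceptional classes* and those of $W(e_0-e_1)$ *conic classes*. Let $\mathcal N$ be the closed convex cone of vectors which have nonnegative product with every exceptional class. The vectors $e_M$, $e_0$ and $e_0-e_1$ lie in the chamber, so i) shows that the orbits of $e_0$ and $e_0-e_1$ lie in $\mathcal N$.

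Every rational vector of $\mathcal N$ can be moved into the chamber by $W$. Indeed $e_0=(e_0-e_1-e_2)+e_1+e_2$ is a sum of exceptional classes, so the degrees along the orbit of the vector are nonnegative, with bounded denominators. An element of least degree, with its multiplicities sorted, lies in the chamber.

We now study the numbers $\delta_n=H\cdot w^nH-h$ for an arbitrary $w\in W$, with $H$ in the orbit of $e_0$ or of $e_0-e_1$. We are free to conjugate $w$ and move $H$ accordingly. As an integral isometry of a Lorentzian space, $w$ is hyperbolic, parabolic or of finite order.

The first case, and the simplest, is that of a hyperbolic $w$. It has isotropic eigenvectors with eigenvalues $e^{\pm\ell}$, and $\ell\ge\ell_0$ by iii). Write $H=H'+y$, with $H'$ in their plane and $y$ orthogonal to it. The number $C=H'^2=h+q(y)$ is positive, since otherwise $H$ would be one of the two eigenvectors, contradicting $\omega(wH)=\omega(H)\neq0$. We have $\delta_n=C(\cosh n\ell-1)+\frac12q(w^ny-y)$ and $q(y)\le C$. Hence
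$$C(\cosh n\ell-1)\le\delta_n\le C(\cosh n\ell+1).\tag{4}$$
It follows that $\delta_{2n}/\delta_n\ge2(\cosh n\ell-1)$. Since $e^{11\ell_0}>5.9>3+2\sqrt2$, we have $\cosh 11\ell_0>3$, and therefore
$$\delta_{2n}>4\delta_n\qquad\text{for all } n\ge 11.\tag{5}$$
Moreover $\delta_1\ge1$, and (4) gives $\delta_n\ge\delta_1\sinh^2(n\ell/2)/\cosh^2(\ell/2)$. The right-hand side increases with $\ell$, so (E) holds.

The second case is that of a parabolic $w$. It fixes a primitive integral isotropic vector $G$, whose direction is the limit of the directions of $w^ne_0$. Thus $G\in\mathcal N$ and $\omega(G)=0$, and we may suppose that $G$ is in the chamber. From $\sum m_i=3d$, $\sum m_i^2=d^2$ and $0\le m_i<d$, Noether's argument gives
$$d^2\le m_1^2+m_2^2+m_3(3d-m_1-m_2)=m_1(m_1-m_3)+m_2(m_2-m_3)+3dm_3\le d(m_1+m_2+m_3)\le d^2.$$
Equality throughout forces all the nonzero multiplicities to equal $d/3$. So $G=3e_0-e_1-\dots-e_9$. By i), $w$ preserves the span of $e_0,\dots,e_9$ and permutes the $e_i$ with $i>9$.

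The form $q$ is Euclidean on $G^\perp/\mathbb ZG=E_8\oplus\mathbb Z^{M-9}$, and $w^nH-H$ lies in $G^\perp$. The triangle inequality gives
$$\delta_n\le n^2\delta_1,\qquad \delta_{2n}\le4\delta_n.\tag{6}$$
Now let $m_i\ge0$ be the multiplicities of $H$, and put $a=H\cdot G=h+2+\sum_{i>9}m_i$. Let $\bar w$ be the action of $w$ on $E_8$, $r$ its order, and $v\in E_8$ the class of $we_9-e_9$. Since $H-ae_9\in G^\perp$, the component of $w^nH-H$ in $E_8$ has the form
$$a\,(v+\bar wv+\dots+\bar w^{n-1}v)+(\bar w^n-1)y,\qquad y\in E_8.$$
Let $\tau$ be the orthogonal projection of $v$ on the fixed space of $\bar w$. The component above projects to $an\tau$, and it equals $an\tau$ when $r$ divides $n$.

If $\tau$ were zero, the isometry $w^r$ would fix $G$, act trivially on $E_8$ and fix $e_9$ modulo $G$. It would then be the identity on the span of $e_0,\dots,e_9$, and $w$ would have finite order. So $\tau\ne0$. Since $r\tau=\sum_{j<r}\bar w^jv$ lies in $E_8$, the number $r|\tau|^2=\langle r\tau,v\rangle$ is a positive integer. Hence $|\tau|^2\ge1/30$ by ii). (This is the least positive height on a rational elliptic surface [15].) We obtain $\delta_n\ge a^2n^2/60$, which together with (6) is (Q).

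The points $i>9$ contribute to $\delta_n$ at most $\sum_{i>9}m_i^2<a^2$. By ii), $r$ divides one of the numbers $240$ and $252$. For this value of $n$, put $k=\frac12n^2|\tau|^2\ge960$. Then $\delta_n<a^2(k+1)$ and $\delta_{2n}\ge4a^2k$, so that
$$\frac{\delta_{2n}}{\delta_n}>4\cdot\frac{960}{961}>3.995\qquad\text{for } n=240\text{ or } n=252.\tag{7}$$

The third case, that of finite order, is the essential one. The order can be arbitrarily large and $H$ can be arbitrarily complicated, yet we need an estimate which depends on neither. We shall prove the following.

**(III)** *If $w$ has finite order, then $\delta_n\le18n\delta_1$ for all $n$. Moreover, either $\delta_n\le324\,\delta_1$ for all $n$, or $w$ fixes a conic class $F$ with $(H\cdot F)^2<50\,\delta_1$.*

We may assume $wH\ne H$. Let $\bar H$ be the average of the orbit of $H$ under $w$, and put $z=H-\bar H$. The products $H\cdot w^jH$ are at least $h$, with strict inequality for $j=1$, so $\bar H^2>0$. Thus $q$ is Euclidean on $\bar H^\perp$, which contains $z$, and
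$$q(z)=\bar H^2-h,\qquad 2\delta_n=q(w^nz-z).$$
In particular $\delta_n\le n^2\delta_1$. Since $\min(n^2,324)\le18n$, the bound $\delta_n\le324\,\delta_1$ implies $\delta_n\le18n\delta_1$.

We first choose coordinates adapted to both $w$ and $H$. This step is a numerical version of the equivariant Noether–Fano method (see [16]). Move $\bar H=de_0-\sum\mu_ie_i$ into the chamber. By i), $w$ is a product of simple reflections which fix $\bar H$. We claim that
$$\bar H=-\lambda K+bF+\sum_{i\in I}(\lambda-\mu_i)\varepsilon_i,\qquad \lambda>0,\quad b\ge0,\quad 0\le\mu_i\le\lambda,\tag{8}$$
where the $\varepsilon_i$ are pairwise orthogonal exceptional classes, $\mu_i$ now denotes $\bar H\cdot\varepsilon_i$, and one of the following holds.

(P) We have $b=0$ and $\sum_I\mu_i<9\lambda$. The element $w$ permutes the $\varepsilon_i$ and has order at most $30$ on their orthogonal complement.

(C) $F$ is a conic class fixed by $w$, and $H\cdot F=2\lambda$. There are $M-1$ classes $\varepsilon_i$, all orthogonal to $F$, and the $F-\varepsilon_i$ are exceptional. The element $w$ acts by a signed permutation on the vectors $v_i=\varepsilon_i-F/2$, which form an orthonormal basis, for $q$, of the orthogonal complement of $K$ and $F$.

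Suppose first that $\mu_1\le d/3$. We take $\lambda=d/3$, and for the $\varepsilon_i$ we take the $e_i$ with $\mu_i<\lambda$. Since $\bar H^2>0$, at most eight multiplicities equal $\lambda$. The reflection in $\alpha_0$ fixes $\bar H$ only if at least three do. So $w$ permutes the $\varepsilon_i$, and it acts on their complement through a subgroup of the Weyl group of $E_8$. Also $\sum\mu_i=3d-(h+2)<9\lambda$. This is (P).

Suppose next that $\mu_1>d/3$. We take $F=e_0-e_1$ and $\lambda=(d-\mu_1)/2$. This is positive because $\bar H^2>0$, and we have $\mu_1>\lambda$ and $\mu_2+\mu_3\le2\lambda$.

If $\mu_2\le\lambda$, then (8) holds with $\varepsilon_i=e_i$ for $i\ge2$ and $b=\mu_1-\lambda$. If $\mu_2>\lambda$, we take instead $\varepsilon_2=F-e_2$, whose multiplicity is $2\lambda-\mu_2$, and (8) holds with $b=\mu_1-\mu_2$.

In either situation, when $\mu_1>\mu_2$ the reflection in $\alpha_1$ is excluded. The other simple reflections fix $F$ and permute the $\pm v_i$, so (C) holds.

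There remains the possibility $\mu_1=\mu_2>\lambda$. Then $b=0$ and the reflection in $\alpha_2$ is excluded. The reflections in $\alpha_0=\varepsilon_2-\varepsilon_3$ and in $\alpha_i$, $i\ge3$, permute the $\varepsilon_i$ and fix their complement. The reflection in $\alpha_1$ fixes all the $\varepsilon_i$. Finally $\omega(\bar H)=h+2$ gives $\sum_I\mu_i=8\lambda-(h+2)$. This is (P), and the claim is proved.

When $h=1$ we have $\bar H\cdot e_0\ge1$ and $\bar H\cdot F\ge1$, so in all cases $(h+2)\lambda\ge h$. Multiplying (8) by $\bar H$ gives
$$\bar H^2-(h+2)\lambda=2\lambda b+\sum_I\mu_i(\lambda-\mu_i),$$
whence
$$q(z)\ge\sum_I\mu_i(\lambda-\mu_i).\tag{9}$$

We now decompose the action of $w$ into cycles. In case (C), a cycle of length $L$ is *even* if $w^Lv_i=v_i$ and *odd* if $w^Lv_i=-v_i$. Its *period* is $L$ or $2L$ respectively. In case (P), the cycles are those of the $\varepsilon_i$, and all are counted as even.

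We may assume that $w$ permutes the $\varepsilon_i$ of each even cycle. In case (C) this is automatic if $\mu_i<\lambda$ on the cycle, because $\bar H$ is invariant and $\bar H\cdot v_i=\mu_i-\lambda\le0$ for all $i$. If $\mu_i=\lambda$, it is achieved by replacing some $\varepsilon_i$ by $F-\varepsilon_i$, which does not affect (8).

Put $t_i=H\cdot\varepsilon_i/\lambda\ge0$. The mean of $t_i$ over an even cycle is $\bar t_i=\mu_i/\lambda\le1$. The coordinate of $z$ along $\varepsilon_i$ in case (P), or along $v_i$ in case (C), is $\mu_i-\lambda t_i$.

Call a cycle *long* if its period exceeds $30$. Write $z=z'+z''$, where $z''$ is the component in the span of the long cycles, and put
$$A_n=\lambda^{-2}q(w^nz'-z'),\qquad B_n=\lambda^{-2}q(w^nz''-z''),\qquad s=\lambda^{-2}q(z').$$
Then $2\delta_n=\lambda^2(A_n+B_n)$. The vector $z'$ involves only eigenvalues of $w$ which are roots of unity of order between $2$ and $30$. Since $4\sin^2(\pi/30)>0.0437$,
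$$A_n\le4s,\qquad A_1\ge0.0437\,s,\qquad\text{and so}\qquad A_n\le\min(n^2,92)\,A_1.\tag{10}$$
If all long cycles are even, let $\Theta$ be the sum of the $t_i^2$ over them. Then $B_n$ is the sum of the $(t_{j+n}-t_j)^2$ along these cycles. Since the $t_j$ are nonnegative, $B_n\le2\Theta$. Three situations must be distinguished.

In the first situation all long cycles are even, and $t_i\le5/6$ on them. Keeping only the long cycles on the right of (9), we find
$$s\ge\sum_{\rm long}\big[\bar t_i(1-\bar t_i)-(t_i-\bar t_i)^2\big]=\sum_{\rm long}t_i(1-t_i)\ge\frac{\Theta}{5}.$$
Thus $A_n+B_n\le14s\le321A_1$, and $\delta_n\le324\,\delta_1$.

In the second situation we are in case (P), and the maximum $\rho$ of the $t_i$ on long cycles exceeds $5/6$. Since $\sum_I t_i<9$, we have $\Theta\le9\rho$, and the cycle on which $\rho$ is attained also contains a value below $9/31$. Going once round this cycle and using the Cauchy–Schwarz inequality, we get
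$$2\big(\rho^2-(9/31)^2\big)\le\sum_j|t_{j+1}-t_j|\,(t_{j+1}+t_j)\le2\sqrt{B_1\Theta}.$$
Therefore
$$\frac{\Theta}{B_1}\le\left(\frac{9\rho}{\rho^2-(9/31)^2}\right)^2<152,$$
because the quantity in brackets decreases with $\rho$ and is less than $12.3$ at $\rho=5/6$. So $B_n\le304B_1$, and with (10) we again have $\delta_n\le324\,\delta_1$.

In the third situation we are in case (C), and some long cycle is odd, or is even and contains a value $t_i>5/6$. Put $x_i=1-t_i$. Since both $\varepsilon_i$ and $F-\varepsilon_i$ are exceptional, $|x_i|\le1$. We can write $H=-\lambda K+cF+\lambda\sum x_iv_i$ for some $c$, and then
$$h=\lambda^2K^2+4\lambda c-\lambda^2\sum x_i^2,\qquad h+2=\lambda K^2+2c.$$
Eliminating $c$ and using $K^2=8-(M-1)$ gives
$$\sum_I(1-x_i^2)=8-\frac{2\lambda(h+2)-h}{\lambda^2}<8.\tag{11}$$
This bound, independent of $M$ and of $H$, is the source of the uniformity.

To each long cycle, of length $L$, we attach the sequence $x_j=-H\cdot w^jv/\lambda$, $j\in\mathbb Z$, where $v$ is one of its vectors $v_i$. It satisfies $x_{j+L}=\pm x_j$, according to the parity of the cycle. Below, sums run over the long cycles and over $0\le j<L$, so that $B_n=\sum(x_{j+n}-x_j)^2$. Following a device familiar from the theory of phase transitions [17], we introduce the odd function $\Phi$ and the total variation $V$:
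$$\Phi(x)=\int_0^x\sqrt{1-u^2}\,du,\qquad V=\sum|\Phi(x_{j+1})-\Phi(x_j)|.$$

For $-1\le x\le u\le x'\le1$ we have $1-u^2\ge(u-x)(x'-u)$. Integrating the square root gives $\Phi(x')-\Phi(x)\ge\frac\pi8(x'-x)^2$. The triangle inequality then yields
$$B_n\le\frac8\pi\,n\,V.\tag{12}$$
In the other direction,
$$\big(\Phi(x')-\Phi(x)\big)^2\le(x'-x)\int_x^{x'}(1-u^2)\,du=(x'-x)^2\left[\frac{1-x^2}{2}+\frac{1-x'^2}{2}+\frac{(x'-x)^2}{6}\right].$$
The Cauchy–Schwarz inequality and (11) now give
$$V^2\le B_1\,(8+B_1/6).\tag{13}$$

It remains to bound $V$ from below. If there is a long odd cycle, then $L\ge16$, and by (11) some $x_j^2$ exceeds $1/2$. The sequence passes from $x_j$ to $-x_j$ in $L$ steps, so $V\ge2\Phi(1/\sqrt2)=\frac12+\frac\pi4>1.28$.

Otherwise there is an even cycle with $L\ge31$ which has nonnegative mean and contains a value $x_j<1/6$. By (11) it also contains a value of modulus greater than $\sqrt{23/31}>0.86$. If that value is positive, the sequence crosses the interval $[1/6,\,0.86]$ twice in a period. If it is negative, the sequence crosses $[-0.86,\,0]$ twice. Since $\Phi(0.86)>0.737$ and $\Phi(1/6)<1/6$, we have $V>1.14$ in every instance.

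By (13), this forces $B_1>0.161$. Combining (12) and (13), we get
$$B_n\le\frac8\pi\,n\,B_1\sqrt{\frac{8}{0.161}+\frac16}<18\,n\,B_1.$$
Together with (10), this gives $\delta_n\le18n\delta_1$. Finally $(H\cdot F)^2=4\lambda^2\le8\delta_1/B_1<50\,\delta_1$. This completes the proof of (III).

The linear bound has a consequence for the very first step of the growth. Put $y_j=w^j(wH-H)$. Then $q(y_j)=2\delta_1$ and $q(y_{j+1}-y_j)=2(4\delta_1-\delta_2)$, so $q(y_i-y_j)\le2(i-j)^2(4\delta_1-\delta_2)$. Hence
$$\delta_n=\tfrac12\,q\Big(\sum_{j<n}y_j\Big)=n^2\delta_1-\tfrac12\sum_{i<j<n}q(y_i-y_j)\ge n^2\delta_1-\frac{n^2(n^2-1)}{12}\,(4\delta_1-\delta_2).$$
Taking $n=27$ and using (III), we find $4\delta_1-\delta_2\ge\delta_1/182$. All powers of $w$ have finite order, so the same argument applies to them:
$$\delta_{2n}\le\Big(4-\frac1{182}\Big)\delta_n\le3.995\,\delta_n\qquad\text{for all } n.\tag{14}$$

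We can now prove (I). By (5), (7) and (14), an element $w$ has finite order exactly when (2) holds. By (5), (6) and (14), it is hyperbolic exactly when $\delta_{22}>4\delta_{11}$. All closures of $f$ of order $N\ge504$ share these degrees with $f$, so they are all of the same kind. To estimate a given $\delta_n$, take a closure of order $N\ge\max(n,504)$. According to its kind we obtain (L), (Q) or (E). The same closures serve for both values of $h$, so the alternative does not depend on $h$.

We turn to (II), and take $h=1$ from now on. A projective system has bounded degrees. In a cascade (1), $\xi_n$ is homographic in $\xi_0$, and $\eta_n$ is given by a product of $n$ matrices of bounded degree in $\xi_0$. A change of variables multiplies the degrees by at most a constant. So a linearisable mapping has $d_n=O(n)$, and it satisfies (2) by (I).

Conversely, assume (2), and suppose first that $d_n$ is bounded. Then $f$ has a bounded orbit in the hyperbolic space of classes with square-summable multiplicities. It fixes the circumcentre $\theta$ of this orbit, and $\theta^2=1$. From $f=g\pi$ we get $m_p(\theta)=m_{\pi^{-1}p}(\theta)$ for $p\notin S$. On a $\pi$-orbit which meets $S$, the multiplicities therefore vanish before the first visit to $S$ and after the last, by square-summability. Only finitely many points lie between visits. The component of $\theta$ on the orbits which miss $S$ is itself invariant, and removing it does not decrease the square.

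We thus have an invariant class of finite support, with positive square and positive degree. The equations of invariance have integer coefficients, so there is an integral class $D$ with the same properties. It is a big divisor class on a blow-up of the plane. For large $k$ the system $|kD|$ maps the plane birationally onto its image, and $\varphi$ carries this system to its $\sigma$-conjugate. A basis of the system provides the functions $u_0,\dots,u_r$ of a projective system.

Suppose now that $d_n$ is unbounded. Take a closure $w$ of order $N\ge\max(504,\,3\sqrt{50\delta_1})$, large enough that $\delta_n>324\,\delta_1$ for some $n\le N$. It has finite order. By (III) it fixes a conic class $F$ of degree $a<\sqrt{50\delta_1}$. The multiplicities of $F$ are nonnegative integers with sum $3a-2<N$.

We check that $f$ fixes $F$ as well. Let $p$ be in the support of $F$, and let $j\ge0$ be least with $\pi'^{-j}p\in S$. The $j+1$ distinct points $p,\dots,\pi'^{-j}p$ have the same positive multiplicity, so $j<N$ and $p\in S_N$. Since $\pi$ and $\pi'$ agree on $S_N$, we have $fF=wF=F$.

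Now $f^ne_0\cdot F=a$ for all $n$, so the class $f^ne_0/d_n-F/a$ has degree zero and satisfies $q=2/d_n-1/d_n^2$. Thus $F/a$ is a limit of nef classes, and $F$ is nef on a blow-up $X$ of the plane which carries it. Since $F^2=0$ and $K_X\cdot F=-2$, the Riemann–Roch theorem gives $h^0(F)\ge2$.

The moving part of $|F|$ is nef and orthogonal to $F$, hence proportional to $F$ by the Hodge index theorem. As $F$ is primitive, there is no fixed part, and $|F|$ is a pencil without base points whose general member is irreducible. By adjunction this member is rational. This is the required pencil of degree $a$.

To bound the change of variables, contract $X$ along the fibres onto a ruled surface $\mathbb F_k$, and consider the image of the net of lines. If it has a point of multiplicity $m>a/2$, an elementary transformation at that point replaces $m$ by $a-m$ and lowers the sum of the multiplicities. So we can arrange that all multiplicities, infinitely near ones included, are at most $a/2$. Write the class of the net on $\mathbb F_k$ as $-\frac a2K_{\mathbb F_k}+bF$. Computing $e_0^2-\frac a2\omega(e_0)$ on this model gives
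$$1-\frac{3a}2=ab+\sum_p m_p\Big(\frac a2-m_p\Big),$$
so $b<0$. The net meets the section of self-intersection $-k$ in $\frac a2(2-k)+b\ge0$ points, so $k\le1$.

If $k=1$, contracting this section gives a plane model of degree $\frac32a+b$. If $k=0$, projecting the quadric from a general point gives a plane model of degree $2a+b$. In both cases the degree is less than $2a$, and the fibres become the lines through a point, say $\xi=\text{const}$. A birational map which preserves this pencil has the form (1). This proves (II).

Let us see how these results apply to the mappings of [2], where $h=0$. The four degrees in (2) are needed only in the worst case. By (I), the inequality $\delta_{22}\le4\delta_{11}$, together with a single value $\delta_n<n^2/15$, already proves that a mapping is linearisable. For a mapping whose degrees begin $0,1,2,3,\dots$, as for the derivatives of the Riccati equation in [2], twenty-two iterations are enough.

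The constant $1/15$ cannot be improved. The QRT mapping $y_{n+1}y_{n-1}=\epsilon(1-y_n)$, obtained from equation (7) of [2], has $\delta_{15}=15$ according to the list given there. The same mapping illustrates the risk of extrapolation. The formula $\delta_{4m+1}=m(m+1)$ proposed in [2] fits every listed value, but it cannot hold for all $m$. If it did, the mapping would satisfy (Q), while the formula gives $\delta_{29}=56<29^2/15$.

Next we examine how far (I) and (II) can be improved, with $h=1$. Consider the rational elliptic surface $y^2=x^3+t^5+1$ and its automorphism
$$\gamma(x,y,t)=(e^{2\pi i/3}x,\,-y,\,e^{2\pi i/5}t)$$
of order $30$. All fibres are irreducible, so the sections form the lattice $E_8$ [15]. On this lattice $\gamma^{15}=-1$ and $1+\gamma^{10}+\gamma^{20}=0$. Also $\gamma^6$ fixes no nonzero vector, because $y^2=x^3+t+1$ has no nonzero section. The eigenvalues of $\gamma$ are therefore the primitive $30$th roots of unity.

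Fix a contraction of the surface to the plane, and compose it with the translation by a section $\beta$. In this plane model $\gamma$ is a periodic, hence linearisable, mapping with $\delta_n=\frac12|(\gamma^n-1)(3\beta+\beta_0)|^2$, where $\beta_0$ is fixed (up to the sign convention for $\beta$). Let $\beta$ tend to infinity in a direction which approaches the plane where $\gamma$ rotates by $2\pi/30$. Then
$$\frac{\delta_n}{\delta_1}\longrightarrow\frac{\sin^2(\pi n/30)}{\sin^2(\pi/30)}.$$
The values $n=11$ and $n=2$ show that the constant $18$ in (L) cannot be lowered to $6.9$, and that the constant in (14) cannot be lowered to $3.95$.

The square root in (II) is optimal. Conjugate $(x,y)\mapsto(x,xy)$ by a Cremona transformation of degree $k$ which sends the lines $x=\text{const}$ to curves of degree $k$. The result has degree $d_1\le2k^2$. Its invariant pencil is unique, by the limit argument above, and has degree $k\ge\sqrt{d_1/2}$. No change of variables of smaller degree can turn this pencil into a pencil of lines.

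The two kinds of linearisable mappings cannot be told apart by a fixed number of degrees. The quadratic mapping
$$x_{n+1}=x_n+1,\qquad y_{n+1}=y_n\,\frac{x_n+c}{x_n}$$
has $y_n=y_0\prod_{j<n}(x_0+c+j)/(x_0+j)$. Thus $\delta_n=n$ when $c$ is not an integer, and $\delta_n=\min(n,c)$ when $c$ is a positive integer, which may be as large as we please.

Finally, there is no analogue of (2) in order four. Consider the polynomial automorphism
$$(x,y,z,t)\mapsto(y,\;x+\epsilon y^2,\;z+t^{2^N},\;t).$$
For $\epsilon=0$ it is linear in the variables $x,y,z,t,t^{2^N}$, and all its positive iterates have degree $2^N$. For $\epsilon=1$ the $n$th iterate has degree $\max(2^n,2^N)$, and the entropy is positive. The first $N$ degrees of the two mappings are the same.

To summarise, the slow growth observed in [2] is more than an asymptotic property of linearisable second-order mappings. It holds from the first iteration on, with an absolute constant, and for this reason a fixed number of degrees decides linearisability. The decision involves at most $504$ consecutive values of the coefficients, and in the case of linear growth it comes with an explicit bound on the linearising transformation. We have not determined the best constant in (L), which lies between $6.9$ and $18$, nor the least number of iterations that suffices. Whether a test independent of the degree exists for mappings of order three also remains open.
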